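\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, algorithmicx, algpseudocode, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks]{hyperref}

\algrenewcommand{\algorithmiccomment}[1]{\hfill[{\it #1}]}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\gD}{\mathscr{D}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title{The complexity of testing regularity in finite semigroups}
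\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  By studying the strongly connected components of an action on pairs of
  points, and by simulating Turing machines in direct powers, we determine how
  hard it is to decide whether a transformation semigroup given by generators
  is regular. The problem is $\PSPACE$-complete, even for three partial
  permutations, which answers a question of Fleischer and Jack. We also
  classify its restriction to every class of finite semigroups closed under
  subsemigroups and direct products. If the regular members of the class have
  completely regular local monoids, then the problem is in $\NL$; in all other
  cases it is $\PSPACE$-complete. The same dichotomy holds for comparing the
  $\gD$-classes of a regular semigroup, and an analogous one holds for testing
  whether a semigroup is inverse. It follows that regularity is
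  $\PSPACE$-complete for subsemigroups of the monoids of order-preserving maps,
  of the Jones, Brauer, and partition monoids, and of the monoids of matrices
  over a finite field.
\end{abstract}

\tableofcontents
\listofalgorithms


\section{Introduction}

An element $x$ of a semigroup $S$ is \textit{regular} if $xwx=x$ for some
$w\in S$, and $S$ is \textit{regular} if all of its elements are. Much of the
structure theory of semigroups is concerned with this case, and so one of the
first things to ask about a given semigroup is whether it is regular. In this
paper, a semigroup is given by a list of transformations that generate it, and
so it can be exponentially larger than its description.

The complexity of questions about such semigroups varies widely. Membership
testing is $\PSPACE$-complete \cite{Kozen}, as is testing Green's relations
\cite{BS}. For membership, there are detailed results about how the complexity
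depends on the class to which the semigroup belongs; see \cite{BMT} for
aperiodic monoids, \cite{Jack, FSTW} for inverse semigroups, and \cite{Steindl}
for subsemigroups of direct powers of a fixed semigroup. On the other hand,
Fleischer and Jack \cite{FJ} showed that many properties of the semigroup as a
whole can be decided in $\NL$, that is, in nondeterministic logarithmic space.
These include being idempotent, being completely regular, and having commuting
idempotents.

Regularity was not placed on either side. It is shown in \cite{FJ} that
deciding whether \textit{one given element} is regular is $\PSPACE$-complete,
and that deciding whether the semigroup is regular is in $\PSPACE$. Whether the
latter problem is $\PSPACE$-hard is left open there. The second problem does not
inherit hardness from the first, since a reduction must now make every element
of the semigroup regular whenever the answer is yes.

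We answer this question, and we find exactly where the problem becomes hard.
Call $S$ \textit{locally completely regular} if $eSe$ is a union of groups for
every idempotent $e\in S$. Let $\K$ be any class of finite semigroups closed
under isomorphisms, subsemigroups, and finite direct products. Our main result,
Theorem~\ref{thm-dichotomy}, states that testing regularity for semigroups in
$\K$ is in $\NL$ if every regular member of $\K$ is locally completely regular,
and is $\PSPACE$-complete otherwise. Since $\NL\not=\PSPACE$, the two cases are
distinct without any unproved hypothesis. The theorem also classifies the
problems of testing whether a semigroup is inverse, and of comparing two
$\gD$-classes of a regular semigroup. For partial permutations we determine the
number of generators at which hardness begins: two can be handled in polynomial
time, and three give a $\PSPACE$-complete problem.

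The closest earlier work is that of Fleischer, Stober, Thumm, and Wei\ss\
\cite{FSTW}, who classified membership and conjugacy for varieties of inverse
semigroups. Their dividing line is the class of strict inverse semigroups, and
these are the inverse semigroups that are locally completely regular. Our
hardness proofs use the six-element Brandt monoid to store bits, as in
\cite{Steindl, FSTW}, together with the symmetric computations of Lewis and
Papadimitriou \cite{LP}. For partial permutations, the reduction is a short step
from these constructions. For an arbitrary class, we must also control all the
products that do not correspond to computations, since we cannot pass to a
quotient. The upper bound needs a different idea. Regularity of $x$ depends on
the strongly connected component of the image of $x$ under the action of $S$ on
sets, as in the algorithms of \cite{LPRR, EEMP}, and this component can have
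exponential size. We show that in a locally completely regular semigroup it can
be replaced by a graph whose vertices are the generators, and whose edges are
determined by the action on pairs of points.

The remaining sections are arranged as follows.
Section~\ref{section-prerequisites} fixes notation and collects some standard
facts. Section~\ref{section-theory} contains the two structural results: a
criterion for regularity in terms of pairs of points, and a simulation of Turing
machines in the direct powers of a regular monoid. In
Section~\ref{section-classes}, we apply the simulation to several well-known
families of semigroups. In Section~\ref{section-algorithms}, we turn the
criterion into algorithms and prove the classification. We finish with some
examples in Section~\ref{section-examples}.


\section{Mathematical prerequisites}\label{section-prerequisites}

All semigroups considered here are finite; our reference for their basic theory
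is \cite{Howie}. We write $S^1$ for $S$ with an identity adjoined, $\genset{X}$
for the semigroup generated by $X$, and $x^{\omega}$ for the unique idempotent
power of $x$. We write $x\leq_{\gJ}y$ if $x\in S^1yS^1$. The associated
equivalence is Green's relation $\gJ$, which equals $\gD$ because $S$ is finite.

An \textit{inverse} of $x$ is an element $x'$ such that $xx'x=x$ and $x'xx'=x'$.
If $xwx=x$, then $wxw$ is an inverse of $x$. A semigroup is \textit{inverse} if
it is regular and its idempotents commute, and it is \textit{completely regular}
if every element belongs to a subgroup. The \textit{local monoids} of $S$ are the
subsemigroups $eSe$, where $e\in S$ is an idempotent. Local monoids of regular
semigroups are regular, and those of inverse semigroups are inverse. We say that
$S$ is \textit{locally completely regular} if all of its local monoids are
completely regular; this does not require $S$ itself to be regular. Equivalently,
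$S$ satisfies
$(x^{\omega}yx^{\omega})^{\omega+1}=x^{\omega}yx^{\omega}$, and so the property
passes to subsemigroups and direct products.

\begin{prop}\label{prop-standard}
  Let $S$ be a finite semigroup. Then the following hold:
  \begin{enumerate}[\rm (a)]
    \item if $x\in S$ and $x\leq_{\gJ}x^2$, then $x$ belongs to a subgroup of
      $S$;
    \item if $S$ is completely regular and $h\leq_{\gJ}g$, then
      $(hgh)^{\omega}=h^{\omega}$.
  \end{enumerate}
\end{prop}
\begin{proof}
  In a finite semigroup, an element of $xS^1\cap S^1x$ that is $\gJ$-related to
  $x$ is $\gH$-related to $x$. Hence $x^2\gH x$ in part (a), and so the
  $\gH$-class of $x$ is a group. In part (b), $\gJ$ is a congruence whose
  quotient is a semilattice \cite[Section 4.1]{Howie}. Thus $hgh\gJ h$, and so
  $hgh$ and $h$ belong to the same group $\gH$-class.
\end{proof}

Let $\bn=\{1,\ldots,n\}$. We denote the monoid of all transformations of $\bn$
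by $T_n$, and the monoid of all partial permutations of $\bn$ by $I_n$. Maps act
on the right. Adding a point to stand for ``undefined'' embeds $I_n$ in
$T_{n+1}$. If $S$ acts on a set $\Omega$, then we write $\alpha\sim\beta$ when
$\beta\in\alpha\cdot S^1$ and $\alpha\in\beta\cdot S^1$. The classes of $\sim$
are the \textit{strongly connected components} of the action.

The next proposition is a form of the description of $\gR$-classes by strongly
connected components of images.

\begin{prop}[cf.\ \cite{LPRR, EEMP}]\label{prop-images}
  The following hold:
  \begin{enumerate}[\rm (a)]
    \item $x\in S\leq T_n$ belongs to a subgroup of $S$ if and only if $x$ is
      injective on $\im(x)$;
    \item $x\in S\leq T_n$ is regular in $S$ if and only if $wx$ is injective on
      $\im(x)$ for some $w\in S^1$;
    \item $x\in S\leq I_n$ is regular in $S$ if and only if some $w\in S^1$ is
      defined at every point of $\im(x)$ and maps $\im(x)$ onto $\dom(x)$;
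    \item $S=\genset{X}\leq I_n$ is inverse if and only if it is regular, and
      this holds if and only if every $x\in X$ is regular in $S$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Both conditions in part (a) are equivalent to $x^{\omega+1}=x$. For parts (b)
  and (c), if $xwx=x$, then $wx$ fixes $\im(x)$ pointwise, and $w$ has the
  stated property. Conversely, if $w$ has the stated property, then $wx$
  permutes $\im(x)$. Hence there is $r\geq 2$ such that
  $x=x(wx)^r=x\cdot w(xw)^{r-1}\cdot x$. For part (d), if $x$ is regular in $S$,
  then its unique inverse in $I_n$ belongs to $S$. So, if the generators are
  regular, then $S$ is closed under taking inverses.
\end{proof}

All of our reductions use logarithmic space. We require the theorem of Savitch
\cite{Savitch} that nondeterministic polynomial space equals $\PSPACE$, and the
theorem of Immerman \cite{Immerman} and Szelepcs\'enyi \cite{Szel} that $\NL$ is
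closed under complements. When a problem is restricted to a class of inputs, an
algorithm is only required to be correct on that class, and a reduction must
produce inputs from that class.

A \textit{move} of length $N$ is a tuple $m\in\{*,00,01,10,11\}^N$. It
\textit{applies} to a string $c\in\{0,1\}^N$ if $c_i=j$ whenever $m_i=jk$. The
result is obtained from $c$ by replacing $c_i$ by $k$ at each such position. The
\textit{reverse} $\overline{m}$ of $m$ is obtained by replacing every entry $jk$
by $kj$. A \textit{system} is a non-empty set $\Sigma$ of moves of the same
length that is closed under reversal. Two strings are \textit{connected} if a
sequence of moves from $\Sigma$, possibly empty, takes one to the other. This is
an equivalence relation.

\begin{lem}[cf.\ \cite{LP}]\label{lem-connected}
  It is $\PSPACE$-hard to decide, given a system $\Sigma$ and strings $c$ and
  $d$, whether $c$ and $d$ are connected.
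\end{lem}
\begin{proof}
  Every language in $\PSPACE$ is decided by a deterministic machine with one
  tape of polynomial length, whose head moves at every step, and which has a
  unique accepting configuration for each input length. We may assume that this
  configuration has no successor. Write a configuration as a string in which the
  state is attached to the scanned symbol. A step then rewrites two adjacent
  symbols, exactly one of which carries a state before the step, and exactly one
  afterwards. Encode symbols by binary blocks of a fixed length, and take one
  move, and its reverse, for every rewriting rule and every position. Let $c$
  and $d$ encode the initial and accepting configurations.

  A move that applies to a configuration yields its successor or one of its
  predecessors. Since the machine is deterministic and $d$ has no successor, the
  set of configurations from which the machine reaches $d$ is closed under both
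  operations. Hence $c$ and $d$ are connected if and only if the machine accepts.
\end{proof}


\section{From pairs of points to direct powers}\label{section-theory}

In this section, we prove the results on which the two halves of the
classification rest. The first three subsections concern locally completely
regular semigroups, and the last concerns all other regular semigroups.


\subsection{Products of two generators}

We start by showing that, once the local monoids are known to be regular, only
very short products have to be examined.

\begin{prop}\label{prop-two}
  Let $S=\genset{X}$ be a semigroup whose local monoids are regular. Then the
  following hold:
  \begin{enumerate}[\rm (a)]
    \item if $g,h\in S$ are regular and there is an idempotent $f\in S$ such that
      $gf=g$ and $fh=h$, then $gh$ is regular;
    \item if $a$ and $ab$ are regular for all $a,b\in X$, then $S$ is regular.
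  \end{enumerate}
\end{prop}
\begin{proof}
  \textbf{(a).} Let $g'$ and $h'$ be inverses of $g$ and $h$, and set
  $u=fg'ghh'f$. Then
  $$gu=ghh'f,\qquad uh=fg'gh,\qquad guh=gh.$$
  Since $u\in fSf$, there is $v\in S$ such that $uvu=u$. Therefore
  $gh=(gu)v(uh)=gh\cdot h'fvfg'\cdot gh$.
  \smallskip

  \textbf{(b).} By induction on the length of a product, it suffices to show
  that $gb$ is regular whenever $a,b\in X$ and $g\in S^1a$ is regular. Let $a'$
  be an inverse of $a$, and set $f=a'a$ and $h=fb$. Then $gf=g$, $fh=h$, and
  $gh=gb$. If $z$ is an inverse of $ab$, then
  $$h\cdot za\cdot h=a'ab\,z\,aa'ab=a'(ab\,z\,ab)=h,$$
  and so $h$ is regular. Hence $gb$ is regular by part (a).
\end{proof}


\subsection{Leaving a strongly connected component}

The next lemma is the only place where we need the local monoids to be unions of
groups. It says that, among the points of a strongly connected component that are
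fixed by a given idempotent, an element of $S$ removes either all or none.

\begin{lem}\label{lem-all-or-none}
  Let $S$ be a locally completely regular semigroup acting on a set $\Omega$, let
  $f\in S$ be an idempotent, and let $\alpha,\beta\in\Omega$ be fixed by $f$. If
  $\alpha\sim\beta$ and $s\in S$ satisfies $\alpha\cdot s\sim\alpha$, then
  $\beta\cdot s\sim\beta$.
\end{lem}
\begin{proof}
  Choose $u,v,w\in S^1$ such that $\alpha\cdot su=\alpha$, $\alpha\cdot v=\beta$,
  and $\beta\cdot w=\alpha$. Set
  $$g=fsuf\qquad\text{and}\qquad h=(fwf)\,g\,(fvf).$$
  Then $\alpha\cdot g=\alpha$ and so $\beta\cdot h=\beta$. Since $h\leq_{\gJ}g$
  in the completely regular monoid $fSf$, Proposition~\ref{prop-standard}(b)
  implies that $(hgh)^{\omega}=h^{\omega}$, and hence that $(hgh)^{\omega}$ fixes
  $\beta$. The element $(hgh)^{\omega}$ belongs to $hfsS^1$, and
  $\beta\cdot hf=\beta$. Thus $\beta\in(\beta\cdot s)\cdot S^1$, as required.
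\end{proof}


\subsection{A graph on the generators}

Throughout this subsection, $S=\genset{X}\leq T_n$, and $\sim$ refers to the
action of $S$ on $\bn\times\bn$ given by $(p,q)\cdot s=(ps,qs)$. The diagonal is
invariant under this action, and so a pair of distinct points is only
$\sim$-related to pairs of distinct points. For $x\in S$, we write
$P(x)=\im(x)\times\im(x)$.

For $x\in S$, let $\Gamma_x$ be the directed graph with vertex set $X$ in which
$(a,b)$ is an edge if and only if
\begin{equation}\label{eq-edge}
  \beta\cdot b\sim\beta\qquad\text{for all }\alpha\in P(x)\text{ and }
  \beta\in P(a)\text{ such that }\beta\sim\alpha.
\end{equation}
Loops are allowed. Paths may repeat vertices, and a \textit{closed path} has at
least one edge.

\begin{prop}\label{prop-paths}
  Let $a_0,\ldots,a_m\in X$, where $m\geq1$, and let $x\in S^1a_0$. Then the
  following hold:
  \begin{enumerate}[\rm (a)]
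    \item if $a_0,\ldots,a_m$ is a path in $\Gamma_x$, then $a_1\cdots a_m$ is
      injective on $\im(x)$;
    \item if $S$ is regular and locally completely regular, and $a_1\cdots a_m$
      fixes $\im(x)$ pointwise, then $a_0,\ldots,a_m$ is a path in $\Gamma_x$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For $\alpha\in P(x)$, set $\alpha_0=\alpha$ and
  $\alpha_i=\alpha\cdot a_1\cdots a_i$. Then $\alpha_i\in P(a_i)$ for all $i$;
  when $i=0$, this holds because $\im(x)\subseteq\im(a_0)$.
  \smallskip

  \textbf{(a).} If $\alpha_i\sim\alpha$, then \eqref{eq-edge} applied to the edge
  $(a_i,a_{i+1})$, with $\beta=\alpha_i$, shows that $\alpha_{i+1}\sim\alpha$.
  Hence $\alpha_m\sim\alpha$. In particular, if the entries of $\alpha$ are
  distinct, then so are those of $\alpha_m$.
  \smallskip

  \textbf{(b).} Let $0\leq i<m$, let $\alpha\in P(x)$, and let $\beta\in P(a_i)$
  be such that $\beta\sim\alpha$. Since $\alpha_m=\alpha$, the pairs
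  $\alpha_0,\ldots,\alpha_m$ all belong to one strongly connected component. So
  $\alpha_i\sim\beta$ and $\alpha_i\cdot a_{i+1}\sim\alpha_i$. If $a_i'$ is an
  inverse of $a_i$, then the idempotent $a_i'a_i$ fixes $\im(a_i)$ pointwise, and
  so it fixes $\alpha_i$ and $\beta$. By Lemma~\ref{lem-all-or-none},
  $\beta\cdot a_{i+1}\sim\beta$. Therefore $(a_i,a_{i+1})$ is an edge of
  $\Gamma_x$.
\end{proof}

\begin{thm}\label{thm-criterion}
  Let $S=\genset{X}\leq T_n$ be locally completely regular. Then $S$ is regular
  if and only if both of the following hold:
  \begin{enumerate}[\rm (a)]
    \item every $a\in X$ lies on a closed path in $\Gamma_a$;
    \item for all $a,b\in X$, the pair $(a,b)$ is an edge of a closed path in
      $\Gamma_{ab}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  ($\Rightarrow$) Let $x=ab$, and let $w=a_1\cdots a_r$ be a product of
  generators such that $xwx=x$. Then $a_1\cdots a_rab$ fixes $\im(x)$ pointwise.
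  By Proposition~\ref{prop-paths}(b), the sequence $b,a_1,\ldots,a_r,a,b$ is a
  closed path in $\Gamma_x$, which proves (b). The same argument with $x=a$
  proves (a).
  \smallskip

  ($\Leftarrow$) Let $x=ab$. Going twice around the closed path in (b), we obtain
  a path $a_0,\ldots,a_m$ in $\Gamma_x$ with $m\geq2$, $a_0=a_m=b$, and
  $a_{m-1}=a$. Then $a_1\cdots a_m=wx$ for some $w\in S^1$, and this element is
  injective on $\im(x)$ by Proposition~\ref{prop-paths}(a). Hence $ab$ is regular
  by Proposition~\ref{prop-images}(b). Similarly, (a) implies that every
  generator is regular. Since completely regular monoids are regular, $S$ is
  regular by Proposition~\ref{prop-two}(b).
\end{proof}

The same graphs determine the order on the $\gD$-classes. There is no loss of
generality in comparing generators, since any element of $S$ can be added to $X$.

\begin{thm}\label{thm-order}
  Let $S=\genset{X}\leq T_n$ be regular and locally completely regular, and let
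  $x,y\in X$. Then $x\leq_{\gJ}y$ if and only if some closed path in $\Gamma_x$
  passes through both $x$ and $y$.
\end{thm}
\begin{proof}
  ($\Rightarrow$) Suppose that $x=uyv$ for some $u,v\in S^1$, and let $x'$ be an
  inverse of $x$. The element $x'uyvx'x=x'x$ fixes $\im(x)$ pointwise, and it can
  be written as a product $a_1\cdots a_m$ of generators in which $y$ occurs and
  $a_m=x$. By Proposition~\ref{prop-paths}(b), $x,a_1,\ldots,a_m$ is a closed
  path of the required kind.
  \smallskip

  ($\Leftarrow$) Let $x,a_1,\ldots,a_m=x$ be such a path, and let
  $w=a_1\cdots a_m$. By Proposition~\ref{prop-paths}(a), $w$ is injective on
  $\im(x)$, and $\im(w)\subseteq\im(x)$. Hence $w$ permutes $\im(x)$, and so
  $x=xw^{\omega}\leq_{\gJ}y$.
\end{proof}


\subsection{Simulating a system of moves}\label{subsection-simulation}

Throughout this subsection, $M$ is a fixed regular monoid that is not completely
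regular. Choose $s\in M$ that does not belong to a subgroup, and an inverse $t$
of $s$. The set
$$I=\{x\in M: s\not\in MxM\}$$
is an ideal of $M$. It contains $s^2$, by Proposition~\ref{prop-standard}(a), and
it contains none of $1$, $s$, $t$, $st$, and $ts$.

The element $t^2$ need not belong to $I$. We use the standard remedy of working
in $M\times M$, where we define
$$\eps_{*}=(1,1),\quad\eps_{01}=(s,t),\quad\eps_{10}=(t,s),\quad
  \eps_{00}=(st,ts),\quad\eps_{11}=(ts,st).$$
Since $sts=s$ and $tst=t$,
\begin{equation}\label{eq-units}
  \eps_{ij}\eps_{jl}=\eps_{il}\qquad\text{for all }i,j,l\in\{0,1\}.
\end{equation}
If $j\not=k$, then $\eps_{ij}\eps_{kl}$ has $\eps_{01}^2=(s^2,t^2)$ or
$\eps_{10}^2=(t^2,s^2)$ as a factor, and so it has an entry in $I$.

For a move $m$ of length $N$, we define
$[m]=(\eps_{m_1},\ldots,\eps_{m_N})\in M^{2N}$. If $c$ and $d$ are strings of
length $N$, then we write $[c,d]$ for $[m]$ where $m=(c_1d_1,\ldots,c_Nd_N)$; this
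move applies only to $c$, and takes it to $d$. Let $D$ be the ideal of $M^{2N}$
consisting of the tuples with at least one entry in $I$. No $[m]$ belongs to $D$.
The previous paragraph shows that
\begin{equation}\label{eq-step}
  [c,d][m]=[c,d']\ \text{ if $m$ takes $d$ to $d'$},\qquad
  [c,d][m]\in D\ \text{ if $m$ does not apply to $d$}.
\end{equation}
Similarly, $[m][d',c]=[d,c]$ if $m$ takes $d$ to $d'$.

The products that do not describe computations fall into $D$, where we have no
control over their values. We make them regular by generating the whole of $D$.
Let $Y$ be the set of tuples in $D$ with at most two entries different from $1$.
Then $|Y|\leq(2N|M|)^2$.

\begin{lem}\label{lem-closed}
  The following hold:
  \begin{enumerate}[\rm (a)]
    \item $\genset{Y}=D$, and $D$ is a regular semigroup;
    \item if $\Sigma$ is any system of moves of length $N$, then
      $\genset{Y\cup\{[m]:m\in\Sigma\}}$ is regular.
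  \end{enumerate}
\end{lem}
\begin{proof}
  \textbf{(a).} Let $x\in D$, and let $i$ be such that $x_i\in I$. Choose an
  inverse $x'$ of $x$ in $M^{2N}$. Then $x_i'=x_i'x_ix_i'\in I$, and so
  $x'\in D$. Hence $D$ is regular. Let $y\in Y$ have entry $x_i$ in position $i$,
  and $1$ elsewhere. For $j\not=i$, let $z_j\in Y$ have the idempotent
  $x_i'x_i\in I$ in position $i$, the entry $x_j$ in position $j$, and $1$
  elsewhere. Then $x=y\prod_{j\not=i}z_j$.
  \smallskip

  \textbf{(b).} By part (a), it suffices to consider a product
  $x=[m^1]\cdots[m^r]\not\in D$, where $m^1,\ldots,m^r\in\Sigma$. For each $i$,
  the entries $m^1_i,\ldots,m^r_i$ that are different from $*$ must be of the
  form $j_0j_1,j_1j_2,\ldots,j_{l-1}j_l$. By \eqref{eq-units}, $x=[m]$ for some
  move $m$, and $[\overline{m^r}]\cdots[\overline{m^1}]=[\overline{m}]$. This
  element belongs to the semigroup, and $[m][\overline{m}][m]=[m]$.
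\end{proof}

\begin{thm}\label{thm-simulation}
  Let $\Sigma$ be a system of moves of length $N$, let $c,d\in\{0,1\}^N$, and let
  $Z=Y\cup\{[m]:m\in\Sigma\}$. Then the following hold:
  \begin{enumerate}[\rm (a)]
    \item $S=\genset{Z\cup\{[c,d]\}}$ is regular if and only if $c$ and $d$ are
      connected;
    \item $S'=\genset{Z\cup\{[c,c],[d,d]\}}$ is regular, and
      $[c,c]\leq_{\gJ}[d,d]$ in $S'$ if and only if $c$ and $d$ are connected.
  \end{enumerate}
\end{thm}
\begin{proof}
  \textbf{(a).} ($\Rightarrow$) Let $x=[c,d]$, and suppose that
  $xw_1\cdots w_rx=x$, where the $w_i$ are generators of $S$. No prefix of this
  product belongs to $D$, and so no $w_i$ belongs to $Y$. By \eqref{eq-step},
  $xw_1\cdots w_i=[c,d^i]$ for some strings $d=d^0,d^1,\ldots,d^r=c$, where $w_i$
  represents a move taking $d^{i-1}$ to $d^i$. Let $l$ be least such that
  $d^l=c$. The move represented by $x$ applies only to $c$, and so
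  $w_1,\ldots,w_l$ represent moves in $\Sigma$. Hence $c$ and $d$ are connected.

  ($\Leftarrow$) Suppose that $m^1,\ldots,m^r\in\Sigma$ take $d$ to $c$, and let
  $w=[m^1]\cdots[m^r]\in S^1$. Then $w[c,d]w=[d,d]w=[d,c]$, and so $[d,c]\in S$.
  Thus $S$ is the semigroup obtained in Lemma~\ref{lem-closed}(b) after adding
  the moves represented by $[c,d]$ and $[d,c]$ to $\Sigma$, and so it is regular.
  \smallskip

  \textbf{(b).} The moves represented by $[c,c]$ and $[d,d]$ are their own
  reverses, and so $S'$ is regular by Lemma~\ref{lem-closed}(b). If
  $m^1,\ldots,m^r\in\Sigma$ take $c$ to $d$, then
  $$[m^1]\cdots[m^r]\,[d,d]\,[\overline{m^r}]\cdots[\overline{m^1}]=[c,c].$$
  Conversely, suppose that $[c,c]=u[d,d]v$ for some $u,v\in(S')^1$. Since $[c,c]$
  is an idempotent, $[c,c]u[d,d]\not\in D$. By \eqref{eq-step}, a factorisation
  of $u$ over the generators gives a sequence of moves taking $c$ to $d$. The two
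  additional moves do not change any string, and so they can be omitted.
\end{proof}


\section{Specific classes of semigroups}\label{section-classes}

In this section, we consider some familiar families of semigroups, each in its
usual representation. The upper bound is the same in every case; for
transformations it appears in \cite{FJ}. Suppose that the elements of the ambient
monoid have descriptions of polynomial length, and can be multiplied in polynomial
time. Membership in $S=\genset{X}$ can be verified in polynomial space by guessing
a product one generator at a time, and so it is in $\PSPACE$ by Savitch's theorem.
Whether $S$ is regular, whether it is inverse, and whether $x\leq_{\gJ}y$, can
then be decided in polynomial space by looping over pairs of elements of the
ambient monoid.


\subsection{Partial permutation semigroups}

\begin{thm}\label{thm-three}
  Deciding whether $\genset{X}\leq I_n$ is regular, or equivalently inverse, is:
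  \begin{enumerate}[\rm (a)]
    \item $\PSPACE$-complete when $|X|=3$;
    \item solvable in polynomial time when $|X|\leq2$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \textbf{(a).} Let $\Sigma=\{m^0,\ldots,m^{r-1}\}$, $c$, and $d$ be as in
  Lemma~\ref{lem-connected}, and let $\Omega=\{1,\ldots,N\}\times\{0,1\}$. A move
  $m$ defines a partial permutation $\pi_m$ of $\Omega$, which fixes $(i,0)$ and
  $(i,1)$ if $m_i=*$, maps $(i,j)$ to $(i,k)$ if $m_i=jk$, and is undefined
  elsewhere. For a string $b$, let $A_b=\{(i,b_i):1\leq i\leq N\}$. Then $m$
  applies to $b$ if and only if $A_b\subseteq\dom(\pi_m)$, and in this case
  $A_b\pi_m=A_{b'}$, where $b'$ is the result. Note that
  $\pi_m^{-1}=\pi_{\overline{m}}$.

  We define three partial permutations of $(\mathbb{Z}/2r\mathbb{Z})\times\Omega$
  by
  \begin{align*}
    \rho&:(l,z)\mapsto(l+1,z),\\
    \sigma&:(2l,z)\mapsto(2l+1,z\pi_{m^l}),\quad
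            (2l+1,z)\mapsto(2l,z\pi_{m^l}^{-1})\qquad(0\leq l<r),\\
    \tau&:(0,(i,c_i))\mapsto(0,(i,d_i))\qquad(1\leq i\leq N).
  \end{align*}
  Since $\rho$ is a permutation and $\sigma^3=\sigma$, these two elements are
  regular in $S=\genset{\rho,\sigma,\tau}$. By
  Proposition~\ref{prop-images}(c) and (d), $S$ is regular if and only if some
  element of $S^1$ takes $\{0\}\times A_d$ onto $\{0\}\times A_c$. Starting from
  $\{0\}\times A_d$, and using $\rho$ and $\sigma$ without losing a point, we
  reach exactly the sets $\{l\}\times A_b$ where $b$ is connected to $d$. The
  only such set contained in $\dom(\tau)$ is $\{0\}\times A_c$, if it occurs.
  Hence $S$ is regular if and only if $c$ and $d$ are connected.
  \smallskip

  \textbf{(b).} Let $X=\{x,y\}$, where possibly $x=y$. By
  Proposition~\ref{prop-images}(d) and symmetry, it suffices to test whether $x$
  is regular. A shortest word with the property in
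  Proposition~\ref{prop-images}(c) does not contain $x$, since the prefix before
  the first occurrence of $x$ would already have this property. So we must decide
  whether $\im(x)y^k=\dom(x)$ for some $k\geq0$.

  The values $k<n$ can be tested directly. A larger value can only work if
  $\im(x)$ is contained in the union of the cycles of $y$. In this case, for each
  cycle $C$, the set of $k$ such that $(\im(x)\cap C)y^k=\dom(x)\cap C$ is either
  empty or a residue class modulo a divisor of $|C|$, and it can be found by
  trying $k=0,\ldots,|C|-1$. By the Chinese Remainder Theorem, these residue
  classes have a common element if and only if every two of them do.
\end{proof}

\begin{cor}\label{cor-between}
  Deciding whether a transformation semigroup given by three generators is
  regular is $\PSPACE$-complete, and so is deciding whether it is inverse. Every
  property that holds for all finite inverse semigroups, and that implies
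  regularity, is $\PSPACE$-hard. In particular, it is $\PSPACE$-hard to decide
  whether the algebra $\mathbb{C}\genset{X}$ is semisimple.
\end{cor}
\begin{proof}
  The semigroups in Theorem~\ref{thm-three} are either inverse or not regular.
  The complex algebra of a finite inverse semigroup is semisimple, and a finite
  semigroup whose complex algebra is semisimple is regular
  \cite[Chapter 5]{CP}.
\end{proof}


\subsection{Order-preserving maps, diagrams, and matrices}

\begin{cor}\label{cor-families}
  Testing regularity is $\PSPACE$-complete for subsemigroups, given by
  generators, of each of the following: the monoids $O_n$ of order-preserving
  transformations; the Jones monoids $J_n$; the Brauer monoids; the partition
  monoids; the monoids of binary relations; and the monoids of square matrices
  over a fixed finite field.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem-connected} and Theorem~\ref{thm-simulation}(a), it suffices
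  to embed the powers of a fixed regular monoid $M$, which is not completely
  regular, in the family. In each case the embedding places the factors side by
  side, and so can be computed in logarithmic space.

  For order-preserving maps, take $M=O_3$. It is regular, and the map
  $1\mapsto2$, $2\mapsto3$, $3\mapsto3$ does not belong to a subgroup. For the
  three families of diagram monoids, take $M=J_4$. It is regular, since the
  reflection of a diagram is one of its inverses. If $e_1$, $e_2$, and $e_3$ are
  its usual generators, then $e_1e_2e_3$ has two through strands and its square
  $e_1e_3$ has none. For relations and matrices, take $M=I_2$, represented by
  matrices with entries $0$ and $1$.
\end{proof}


\section{Algorithms}\label{section-algorithms}

In this section, we show that the conditions in Theorems~\ref{thm-criterion}
and~\ref{thm-order} can be checked in $\NL$, and we then prove the
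classification. The input is always a set $X\subseteq T_n$, and $S=\genset{X}$.


\subsection{Reachability for tuples}\label{subsection-tuples}

For a fixed $k$, and tuples $u,v\in\bn^k$, the statement that $u\cdot s=v$ for
some $s\in S$ can be verified in $\NL$: we guess $s$ one generator at a time, and
store only the current tuple. By the Immerman--Szelepcs\'enyi theorem, its
negation can also be verified in $\NL$. Hence an $\NL$ algorithm may use such a
statement as a test, by guessing the answer and verifying it.

In particular, $\alpha\sim\beta$ can be tested for pairs $\alpha$ and $\beta$. If
$x$ is a product of at most two generators, then membership in $P(x)$ can be
tested in logarithmic space. So \eqref{eq-edge} can be tested by looping over
$\alpha$ and $\beta$. It follows that the existence of a closed path in
$\Gamma_x$, through given vertices or a given edge, can be verified in $\NL$ by
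guessing the path one vertex at a time.


\subsection{Testing the local monoids}

Algorithm~\ref{algorithm-local} uses the method of \cite{FJ} for testing
equations with idempotent variables.

\begin{algorithm}[ht]
  \caption{Test whether a semigroup is locally completely regular}
  \label{algorithm-local}
  \begin{algorithmic}[1]
    \item[\textbf{Input:}] $X\subseteq T_n$, and $S:=\genset{X}$
    \item[\textbf{Output:}] true or false
    \For{$p_0,\ldots,p_4,q_0,\ldots,q_4\in\bn$ such that $p_2\not=q_2$ and
      $p_4=q_4$}
      \State $u:=(p_0,p_2,q_0,q_2)$, $v:=(p_1,p_3,q_1,q_3)$,
        $w:=(p_2,p_4,q_2,q_4)$
      \If{$u\cdot s=v$ for some $s\in S$, and $(u,v,w)\cdot t=(u,w,w)$ for some
        $t\in S$}
        \State \Return false \Comment{$t^{\omega}st^{\omega}$ is not in a subgroup}
      \EndIf
    \EndFor
    \State \Return true
  \end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem-local}
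  Algorithm~\ref{algorithm-local} returns true if and only if $S$ is locally
  completely regular.
\end{lem}
\begin{proof}
  Suppose that the algorithm returns false, and let $s$ and $t$ be as in line 3.
  The idempotent $e=t^{\omega}$ also takes $(u,v,w)$ to $(u,w,w)$, and so
  $y=ese$ takes $u$ to $w$. Thus $p_2$ and $q_2$ are distinct points of $\im(y)$
  with the same image under $y$. By Proposition~\ref{prop-images}(a), $eSe$ is
  not completely regular.

  Conversely, suppose that $e$ is an idempotent and $y=ese$ does not belong to a
  subgroup. Then there are points $p_0$ and $q_0$ such that $p_0y\not=q_0y$ and
  $p_0y^2=q_0y^2$. Since $ey=y$, we may assume that they are fixed by $e$. Set
  $p_1=p_0s$, $p_2=p_1e$, $p_3=p_2s$, and $p_4=p_3e$, and define
  $q_1,\ldots,q_4$ in the same way. Then the test in line 3 succeeds, with $t=e$.
\end{proof}


\subsection{Testing regularity}

\begin{algorithm}[ht]
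  \caption{Test whether a semigroup is regular and locally completely regular}
  \label{algorithm-regular}
  \begin{algorithmic}[1]
    \item[\textbf{Input:}] $X\subseteq T_n$, and $S:=\genset{X}$
    \item[\textbf{Output:}] true or false
    \If{$S$ is not locally completely regular}
      \Comment{Algorithm~\ref{algorithm-local}}
      \State \Return false
    \EndIf
    \For{$a,b\in X$}
      \If{no closed path in $\Gamma_a$ contains $a$, or no closed path in
        $\Gamma_{ab}$ has the edge $(a,b)$}
        \State \Return false \Comment{Theorem~\ref{thm-criterion}}
      \EndIf
    \EndFor
    \State \Return true
  \end{algorithmic}
\end{algorithm}

No assumption about the input is needed in the next theorem.

\begin{thm}\label{thm-nl}
  Deciding whether $\genset{X}\leq T_n$ is both regular and locally completely
  regular is $\NL$-complete.
\end{thm}
\begin{proof}
  Algorithm~\ref{algorithm-regular} is correct by Lemma~\ref{lem-local} and
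  Theorem~\ref{thm-criterion}, and it can be carried out in $\NL$ by
  Subsection~\ref{subsection-tuples}.

  For hardness, take a directed graph with vertices $p$ and $q$, and add edges
  $(i,p)$ and $(q,i)$ for every vertex $i$. The new graph is weakly connected,
  and it is strongly connected if and only if the original graph has a path from
  $p$ to $q$. For each edge $(i,j)$, take the partial permutation with domain
  $\{i\}$ that maps $i$ to $j$. The local monoids of the semigroup that these
  generate are semilattices with at most two elements. By
  Proposition~\ref{prop-images}(c) and (d), this semigroup is regular if and only
  if every edge lies on a closed path, that is, if and only if the new graph is
  strongly connected.
\end{proof}


\subsection{The classification}

Let $\K$ be a class of finite semigroups. We consider the following problems,
whose input is a set $X\subseteq T_n$ such that $S=\genset{X}$ belongs to $\K$:
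\begin{description}
  \item[$\operatorname{Regular}(\K)$:] decide whether $S$ is regular;
  \item[$\operatorname{Inverse}(\K)$:] decide whether $S$ is inverse;
  \item[$\operatorname{Order}(\K)$:] given that $S$ is regular, and given
    $x,y\in X$, decide whether $x\leq_{\gJ}y$.
\end{description}

\begin{thm}\label{thm-dichotomy}
  Let $\K$ be a class of finite semigroups that is closed under isomorphisms,
  subsemigroups, and finite direct products. Then the following hold:
  \begin{enumerate}[\rm (a)]
    \item if every regular semigroup in $\K$ is locally completely regular, then
      $\operatorname{Regular}(\K)$ and $\operatorname{Order}(\K)$ are in $\NL$;
      otherwise both are $\PSPACE$-complete;
    \item if every inverse semigroup in $\K$ is locally completely regular, then
      $\operatorname{Inverse}(\K)$ is in $\NL$; otherwise it is
      $\PSPACE$-complete.
  \end{enumerate}
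\end{thm}
\begin{proof}
  All three problems are in $\PSPACE$, as noted in
  Section~\ref{section-classes}.
  \smallskip

  \textbf{(a).} In the first case, $S\in\K$ is regular if and only if it is
  regular and locally completely regular, and so $\operatorname{Regular}(\K)$ is
  in $\NL$ by Theorem~\ref{thm-nl}. Also $\operatorname{Order}(\K)$ is in $\NL$
  by Theorem~\ref{thm-order} and Subsection~\ref{subsection-tuples}.

  Otherwise, some regular semigroup in $\K$ has a local monoid $M$ that is not
  completely regular. This monoid is regular and belongs to $\K$, and hence so
  does every subsemigroup of $M^{2N}$ belong to $\K$. The action by right
  multiplication on $2N$ disjoint copies of $M$ embeds $M^{2N}$ in $T_{2N|M|}$.
  Since $M$ is fixed, the generators in Theorem~\ref{thm-simulation} can be
  written down, as transformations, in logarithmic space. Both problems are
  therefore $\PSPACE$-hard by Lemma~\ref{lem-connected}.
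  \smallskip

  \textbf{(b).} In the first case, $S\in\K$ is inverse if and only if it is
  regular, it is locally completely regular, and its idempotents commute. The
  last of these conditions can be tested in $\NL$ by \cite{FJ}, and the first two
  by Theorem~\ref{thm-nl}. Otherwise, the monoid $M$ in the proof of part (a) can
  be chosen to be inverse. The idempotents of $M^{2N}$ then commute, and so the
  semigroup in Theorem~\ref{thm-simulation}(a) is inverse if and only if it is
  regular.
\end{proof}

The condition in Theorem~\ref{thm-simulation}(b) is symmetric in $c$ and $d$. So
part (a) of the theorem remains true if we ask whether $x\gD y$, rather than
whether $x\leq_{\gJ}y$.

We record two special cases. A \textit{pseudovariety} is a class as in
Theorem~\ref{thm-dichotomy} that is also closed under homomorphic images. The
\textit{Brandt monoid} $B_2^1$ consists of the four $2\times2$ matrix units, the
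zero matrix, and the identity matrix.

\begin{cor}\label{cor-special}
  The following hold:
  \begin{enumerate}[\rm (a)]
    \item if $\K$ is a pseudovariety, then all three problems are
      $\PSPACE$-complete when $B_2^1\in\K$, and all three are in $\NL$ when
      $B_2^1\not\in\K$;
    \item if $U$ is a fixed finite semigroup, then testing regularity of
      subsemigroups of the direct powers of $U$ is in $\NL$ when every regular
      subsemigroup of $U$ is locally completely regular, and is
      $\PSPACE$-complete otherwise.
  \end{enumerate}
\end{cor}
\begin{proof}
  \textbf{(a).} The monoid $B_2^1$ is inverse and not completely regular.
  Conversely, suppose that $\K$ contains a regular monoid $M$ that is not
  completely regular. In the submonoid of $M\times M$ generated by $\eps_{01}$
  and $\eps_{10}$, identify all the elements with an entry in $I$. By
  \eqref{eq-units} and the sentence following it, the five elements $\eps_*$ and
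  $\eps_{ij}$ are distinct, and the quotient is $B_2^1$.
  \smallskip

  \textbf{(b).} A regular subsemigroup of a power of $U$ is contained in the
  direct product of its projections, which are regular subsemigroups of $U$. If
  these are locally completely regular, then so is the subsemigroup. The result
  now follows from Theorem~\ref{thm-dichotomy}(a); note that the reduction in its
  proof produces the generators as tuples.
\end{proof}


\section{Examples}\label{section-examples}

We give three small examples. A transformation $x$ is written as the list
$(1x,\ldots,nx)$.

\subsection*{Regular generators are not enough}

Let $a=(2,2,3)$ and $b=(1,3,3)$, and let $S=\genset{a,b}$. Then $S$ consists of
the idempotents $a$, $b$, and $ab=(3,3,3)$, together with $ba=(2,3,3)$. Its local
monoids are $\{a,ab\}$, $\{b,ab\}$, and $\{ab\}$, and so it is locally completely
regular. No element of $S$ decreases a point, and so every strongly connected
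component of pairs is a singleton.

Both generators lie on loops of their own graphs, and so condition (a) of
Theorem~\ref{thm-criterion} holds. However, $(2,3)\in P(ba)\cap P(a)$ and
$(2,3)\cdot b=(3,3)$. Hence $(a,b)$ is not an edge of $\Gamma_{ba}$, and $(b,a)$
is not an edge of any closed path in this graph. Therefore $S$ is not regular.
This shows that products of two generators must be examined, in contrast to
Proposition~\ref{prop-images}(d).

\subsection*{The Brandt monoid}

Let $a=(2,3,3)$, $b=(3,1,3)$, and $e=(1,2,3)$. These generate a copy of $B_2^1$.
The product $eba$ fixes $\im(a)=\{2,3\}$ pointwise. The pair $(1,3)\in P(e)$ is
$\sim$-related to $(2,3)\in P(a)$, but $(1,3)\cdot b=(3,3)$. So $(e,b)$ is not an
edge of $\Gamma_a$, and Proposition~\ref{prop-paths}(b) fails for this regular
semigroup. The last generator applied no longer determines whether the next one
preserves the rank, and it is this memory that
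Subsection~\ref{subsection-simulation} exploits.

\subsection*{The length of an inverse}

Let $\Sigma$ consist of the $N$ moves
$$(*,\ldots,*,01,10,\ldots,10)$$
of length $N$, one for each position of the entry $01$, and their reverses. These
moves add or subtract $1$ from a number written in binary. Let $c=0\cdots0$ and
$d=1\cdots1$, and take $M=I_2$. The semigroup in
Theorem~\ref{thm-simulation}(a) is then an inverse subsemigroup of $I_{4N}$ with
$O(N^2)$ generators. If $x=[c,d]$, then the proof of that theorem shows that
every word $w$ satisfying $xwx=x$ has length at least $2^N-1$.

By contrast, if $S=\genset{X}$ is regular and locally completely regular, and
$x\in X$, then a shortest closed path through $x$ in $\Gamma_x$ yields a word $w$
of length at most $|X|$, ending in $x$, such that $xw^{\omega}=x$.


\end{document}
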